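\documentclass[a4paper,openany]{amsbook}
\usepackage{amssymb,a4wide,hyperref}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newtheorem*{maintheorem}{Main theorem}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\y}{\mathbf y}
\newcommand{\N}{\mathbb N}
\newcommand{\II}{\mathbb I}
\newcommand{\FF}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nm}[1]{\mathsf{#1}}
\newcommand{\md}[2]{\langle #1 \mid #2\rangle}
\newcommand{\ld}{\backslash}
\newcommand{\sh}{{\textstyle\int}}
\newcommand{\ptw}{\text{\P}}
\newcommand{\parm}{\mathbf{par}}
\newcommand{\str}{\mathbf{str}}
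\newcommand{\shi}{\mathbf{shi}}
\newcommand{\hoc}{\mathbf{hoc}}

\begin{document}
\title{A Short Construction of the Presheaf Models of Relational Modalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\chapter*{Introduction}
Nuyts \cite{N} constructs presheaf models of two modal type theories: ParamDTT, which has parametric quantifiers \cite{NVD}, and RelDTT, which has degrees of relatedness \cite{ND}. This report gives one short proof that covers both.

\begin{maintheorem}[Nuyts]
For every $n\geq -1$, the discrete types over cubical sets of depth $n$ form a category with families (CwF) with $\Pi$-, $\Sigma$-, identity, $\nm{Glue}$- and $\nm{Weld}$-types. These CwFs model RelDTT, with reshuffling functors as modalities and their left adjoints as left division. The cubical sets of depth $1$ (bridge/path cubical sets) model ParamDTT.
\end{maintheorem}

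The word `model' is used as in \cite[Ch.~5 and 8]{N}. Each rule treated there is assigned an operation on semantic judgements that commutes with substitution, and definitional equality is equality. Like \cite{N}, we proceed rule by rule and prove no initiality theorem for raw syntax. Three details of the statement need mention.
\begin{itemize}
\item For ParamDTT we validate the reflection rule proved in the erratum in \cite[\S5.3.8]{N}. The unrestricted rule rests on a conjecture there, and we do not claim it.
\item Universes of varying level need a small correction (Remark~\ref{rem:max}).
\item The RelDTT eliminator for $\N$ is described only in words in \cite{N}. We state the form that we validate.
\end{itemize}

\section*{Overview of the report}
\textbf{Part 1} recalls the standard presheaf model. This is the only result that we import.

\textbf{Part 2} contains the four arguments that shorten the proof.
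\begin{itemize}
\item In \textbf{Chapter~\ref{ch:cubes}}, a cube is a chain of finite sets, and a modality reindexes the chain. Casts between modalities are then inclusions, so their coherence is immediate. This replaces the calculus of adjoint reshuffles, weak CwF morphisms, and the no maze theorem and principle \cite[Ch.~2 and 6]{N}.
\item In \textbf{Section~\ref{sec:division}}, the comparison between left division and the left adjoint turns out to be weakening by path variables, which discrete types do not notice.
\item In \textbf{Section~\ref{sec:shape}}, a cube of a modal type is a finite tuple of cubes. We eliminate the discrete replacement under any modality by changing one entry at a time. This replaces the case analyses of \cite[\S4.3.5 and \S7.2.4]{N}.
\item In \textbf{Section~\ref{sec:universes}}, we show that a type former lifts to the universe whenever its premises form a discrete context. This replaces a separate derivation for each type former. The functor that contracts the paths of a context is never needed.
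\end{itemize}

\textbf{Part 3} goes through the rules of RelDTT in \textbf{Chapter~\ref{ch:rel}}. Most rules of ParamDTT are instances of these, as \textbf{Chapter~\ref{ch:param}} shows.

\section*{Acknowledgements}
The models are those of \cite{N}, where the use of a shape modality is credited to Vezzosi. That discreteness gives $\Pi$-types over arbitrary domains and a replacement stable under substitution is explained in \cite{N,Robust} by \emph{robustness}. We argue instead as one does for null types \cite{RSS}; see also \cite{BM,Aberle}. Dependent right adjoints come from \cite{DRA}. Taking a strict 2-functor of left adjoints as primitive is the approach of multimodal type theory \cite{MTT}, from which Nuyts's thesis \cite{Thesis} revisits both theories. We also borrow the description of cartesian cubes by bipointed sets \cite{Awodey}, the strictification of $\nm{Glue}$ \cite{OP}, and the use of generic contexts to define type formers \cite{KL}. Our contribution is the shorter route through the four arguments above.

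\part{Prerequisites}
\chapter{The standard presheaf model}\label{ch:psh}
We work in ZFC with Grothendieck universes $\N\in\Set_0\in\Set_1\in\cdots$.

\section{Contexts, types and terms}
Presheaves on a small category form a CwF \cite{Hofmann}. A \textbf{context} $\Gamma$ is a presheaf, a \textbf{type} $A$ over $\Gamma$ is a presheaf on its category of elements, and a \textbf{term} is a section. Substitution $A[\sigma]$ is precomposition. There are $\Pi$-, $\Sigma$- and extensional identity types, strictly stable under substitution, so we may reason internally in extensional type theory. Quotients and pushouts of types are computed fibrewise. A \textbf{proposition} is a subtype of $1$, or equivalently a subpresheaf of $\Gamma$. Propositions are classified by a presheaf $\Omega$.

For $\sigma:X\to\Gamma$, write $A\{\sigma\}$ for the set of sections of $A[\sigma]$. This turns colimits over $\Gamma$ into limits. We identify $\gamma\in\Gamma(W)$ with $\gamma:\y W\to\Gamma$, so that $A\{\gamma\}\cong A(\gamma)$.

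Call a type \textbf{small} if each of its fibres lies in some $\Set_k$. Small types over $\Gamma$ correspond bijectively to maps from $\Gamma$ to the presheaf $W\mapsto\{\text{small types over }\y W\}$ \cite{HS}. A type $A$ goes to $\gamma\mapsto A[\gamma]$, and a map $\chi$ goes to the type $\gamma\mapsto\chi(\gamma)(\id)$.

\section{Glueing and welding}\label{sec:glue}
Let $P$ be a proposition and $A$ a type over $\Gamma$, and let $T$ be a type over $\Gamma.P$. Given $f:T\to A$, respectively $f:A\to T$, over $\Gamma.P$, put
\[
\nm{Glue}=\{(a,t):A\times\Pi_PT\mid \Pi_{z:P}\,f(t\,z)=a\},\qquad
\nm{Weld}=\mathrm{pushout}\,(A\leftarrow\Sigma_PA\xrightarrow{f}\Sigma_PT).
\]
Where $P$ holds, both are canonically isomorphic to $T$. Replace their fibres there by those of $T$ and transport the restriction maps. The resulting types equal $T$ on $P$ and commute with substitution. The operations $\nm{glue}$ and $\nm{unglue}$ are pairing and first projection. The operation $\nm{weld}$ is the injection of $A$, and its eliminator is the universal property of the pushout. Their equations are those of pairs and pushouts.

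\part{Discrete Types in Finite-Depth Cubical Sets}
\chapter{Cubes and modalities}\label{ch:cubes}
In this chapter, we describe the categories and functors of \cite[Ch.~6]{N} in a form in which their equations hold by inspection.

\section{Cubes of depth $n$}
\begin{definition}
A \textbf{cube of depth $n\geq-1$} is a chain of finite subsets of $\N$
\[W=(W_0\supseteq W_1\supseteq\dots\supseteq W_{n+1}=\{0,1\}).\]
The elements $w\neq0,1$ are its \textbf{variables}. The \textbf{degree} $|w|$ is the greatest $k$ with $w\in W_k$. A \textbf{face map} $V\to W$ is a function $W_0\to V_0$ that fixes $0$ and $1$ and sends each $W_k$ into $V_k$. We write $\E_n$ for the category of presheaves on these cubes.
\end{definition}

The cube $()$ without variables is terminal. Elements of $\Gamma()$ are \textbf{points}, and the \textbf{vertices} of $\gamma\in\Gamma(W)$ are its restrictions to $()$. Define $I_k\in\E_n$ by $I_k(W)=W_k$. Then
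\[
2=I_{n+1}\subseteq I_n\subseteq\dots\subseteq I_0=:I,\qquad \y W\cong\prod_w I_{|w|},
\]
where $w$ ranges over the variables of $W$. At depth $-1$ we have $\E_{-1}=\Set$ and $I=2$.

\section{Reshuffling functors}
\begin{definition}
A \textbf{modality} $\mu:m\to n$ is a monotone map $\{0,\dots,n+1\}\to\{0,\dots,m+1\}$, $k\mapsto k\cdot\mu$, that preserves the greatest element $\top$. We denote it by $[0\cdot\mu,\dots,n\cdot\mu]$. Modalities are ordered pointwise and composed by $k\cdot(\mu\circ\nu)=(k\cdot\mu)\cdot\nu$.

For a cube $V$ of depth $m$, put $(\mu V)_k=V_{k\cdot\mu}$. On face maps, $\mu$ restricts the underlying function. Define $L_\mu:\E_n\to\E_m$ by $(L_\mu\Gamma)(V)=\Gamma(\mu V)$.

If $\mu\leq\nu$, the inclusion $(\nu V)_0\subseteq(\mu V)_0$ is a face map $\mu V\to\nu V$, natural in $V$. It induces the \textbf{cast} $L_\nu\to L_\mu$.
\end{definition}

In \cite{N}, $L_\mu$ is the contramodality left adjoint to the reshuffling functor $\mu$.

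\begin{lemma}\label{lem:L}\leavevmode
\begin{enumerate}
\item $L_\id=\mathrm{Id}$ and $L_{\mu\circ\nu}=L_\nu L_\mu$. Each $L_\mu$ preserves limits and colimits.
\item Composites and whiskerings of casts are casts. Hence all diagrams of casts commute. Neither the $L_\mu$ nor the casts change points.
\item $L_\mu I_k=I_{k\cdot\mu}$. Consequently
\begin{equation}\label{eq:tuple}
L_\mu\y W\cong\prod_w I_{|w|\cdot\mu}\cong\coprod_{s\in2^r}\y V,
\end{equation}
where $r$ counts the variables with $|w|\cdot\mu=\top$, and $V$ consists of the other variables of $W$, with degrees $|w|\cdot\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $(\mu\circ\nu)V=\mu(\nu V)$, and $L_\mu$ is a precomposition functor. (2) Composites and restrictions of inclusions are inclusions, and $\mu()=()$. (3) We have $I_k(\mu V)=V_{k\cdot\mu}$ and $I_\top=2$.
\end{proof}

By (2) there is no ambiguity in leaving substitution along casts implicit, and we usually do so.

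\section{Modal types}
\begin{definition}
For a type $A$ over $L_\mu\Gamma$, the type $\md\mu A$ over $\Gamma$ is given by $\md\mu A(\gamma)=A\{L_\mu\gamma\}$, with restriction by precomposition.
\end{definition}

This commutes strictly with substitution. For every $\sigma:X\to\Gamma$ we have a natural bijection
\begin{equation}\label{eq:dra}
\md\mu A\{\sigma\}\cong A\{L_\mu\sigma\},
\end{equation}
because the two sides agree for representable $X$ and turn colimits into limits. Thus a map $X\to\Gamma.\md\mu A$ is a pair of $\sigma:X\to\Gamma$ and $a\in A\{L_\mu\sigma\}$. The identity map is a pair $(\pi,x)$, and we call $x$ \textbf{the variable}. We obtain
\begin{equation}\label{eq:sigma}
\md\id A\cong A,\qquad \md\nu{\md\mu A}\cong\md{\nu\circ\mu}A,\qquad
\Gamma.\md\nu{\Sigma_AB}\cong\Gamma.\md\nu A.\md\nu B.
\end{equation}
The first two follow from Lemma~\ref{lem:L}(1). In the third, a map from $X$ into either side consists of $\sigma:X\to\Gamma$, $a\in A\{L_\nu\sigma\}$ and $b\in B\{L_\nu\sigma,a\}$.

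\begin{definition}
For $\mu:m\to n$ and $\rho:p\to n$, the \textbf{left division} $\mu\ld\rho:p\to m$ is
\[j\cdot(\mu\ld\rho)=\max\bigl(\{0\}\cup\{k\cdot\rho\mid k\cdot\mu\leq j\}\bigr).\]
It is the least $\nu$ with $\rho\leq\mu\circ\nu$. Casting the variable along $L_{\mu\ld\rho}L_\mu\to L_\rho$ gives a map
\[d_\mu=(L_\mu\pi,x):L_\mu(\Gamma.\md\rho A)\to(L_\mu\Gamma).\md{\mu\ld\rho}A.\]
\end{definition}

\begin{lemma}\label{lem:coh}
The maps $d_\mu$ are natural in $\Gamma$, and satisfy $d_\id=\id$ and $d_{\mu\circ\nu}=d_\nu\circ L_\nu d_\mu$. For $\mu\leq\nu$ we have $d_\mu\circ\mathrm{cast}=(\mathrm{cast}\circ\pi,x)\circ d_\nu$.
\end{lemma}
\begin{proof}
Note that $(\mu\circ\nu)\ld\rho=\nu\ld(\mu\ld\rho)$. Each claim compares two maps into an extended context, so we compare components. By naturality of casts and of \eqref{eq:dra}, on both sides these are the projection and the variable, composed with casts. The casts agree by Lemma~\ref{lem:L}(2).
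\end{proof}

\chapter{Discreteness}\label{ch:disc}
In this chapter, we prove everything that we need about discrete types, for all depths at once.

\section{Definition and characterization}
\begin{definition}
A \textbf{path} in $A$ over $\sigma:X\to\Gamma$ is an element $p\in A\{\sigma\pi\}$, where $\pi:X\times I\to X$. For $u:X\to I$, put $p(u)=p[\id,u]\in A\{\sigma\}$. The path is \textbf{constant} if $p=p(0)[\pi]$. A type is \textbf{discrete} if all its paths are constant, that is, if all weakening maps $A\{\sigma\}\to A\{\sigma\pi\}$ are bijective. A context is discrete if it is so as a type over $1$.
\end{definition}

\begin{lemma}\label{lem:test}\leavevmode
\begin{enumerate}
\item $A$ is discrete if and only if $p(u)=p(0)$ for all $\gamma\in\Gamma(W)$, all paths $p$ over $\gamma$, and all $u\in W_0$.
\item Paths over a cube $\gamma\in\Gamma(W)$ lift along fibrewise surjections of types.
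\end{enumerate}
\end{lemma}
\begin{proof}
(1) The condition is clearly necessary. Conversely, let $p$ be a path over any $\sigma$. Its value at $(\xi,u)\in(X\times I)(W)$ is $p[\xi\times I](u)$, which by the condition does not depend on $u$. (2) The presheaf $\y W\times I$ is representable if $n\geq0$, and is $\y W+\y W$ if $n=-1$. So a path over $\gamma$ is just one or two elements of fibres.
\end{proof}

By (1), it suffices that paths over cubes be constant. This is the definition in \cite{N}, including at depth $-1$, where it says that fibres have at most one element.

\section{A model with only discrete types}
\begin{theorem}\label{thm:cwf}
Discreteness is stable under substitution, and the following are discrete:
\begin{enumerate}
\item $\Pi_AB$, if $B$ is;
\item $\Sigma_AB$, if $A$ and $B$ are;
\item subtypes and quotients of discrete types, in particular propositions and identity types;
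\item $\nm{Glue}$ and $\nm{Weld}$, if $A$ and $T$ are;
\item $\md\mu A$, if $A$ is and $0\cdot\mu=0$;
\item at depth $n\geq0$, constant presheaves and the $I_k$ with $k\geq1$.
\end{enumerate}
In particular, the first sentence of the main theorem holds.
\end{theorem}
\begin{proof}
A path in $A[\tau]$ over $\sigma$ is a path in $A$ over $\tau\sigma$, which gives stability. Internally, discreteness says that all functions $I\to A$ are constant.

(1) If $p:I\to\Pi_AB$, then $u\mapsto p\,u\,a$ is constant for every $a$.

(2) The first component of a path is constant, say at $a$. The second is then a path in $B(a)$.

(3) Subtypes are clear. For quotients, use Lemma~\ref{lem:test}.

(4) $\nm{Glue}$ is covered by (1)--(3). Take a path in $\nm{Weld}$ over $\gamma\in\Gamma(W)$. If $P$ holds at $\gamma$, it is a path in $T$. Otherwise $P$ fails at each representable summand of $\y W\times I$, since $\gamma$ is a restriction of each. There $\nm{Weld}$ has the fibres of $A$, so the path comes from $A$.

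(5) We have $L_\mu(X\times I)\cong L_\mu X\times I$, so \eqref{eq:dra} turns paths into paths.

(6) Adding a variable of degree $0$ to a cube does not change the value of these presheaves.
\end{proof}

\section{Left division}\label{sec:division}
\begin{proposition}\label{prop:div}
If $A$ is discrete, then $d_\mu:L_\mu(\Gamma.\md\rho A)\to(L_\mu\Gamma).\md{\mu\ld\rho}A$ is invertible.
\end{proposition}
\begin{proof}
Put $\nu=\mu\ld\rho$ and fix $\gamma\in(L_\mu\Gamma)(V)=\Gamma(\mu V)$. The two fibres over $\gamma$ are the sections of $A$ over $L_\rho\y(\mu V)$ and over $L_\nu\y V$. On them, $d_\mu$ is substitution along
\[e:L_\nu\y V\to L_\rho\y(\mu V),\qquad (\varphi:\nu Z\to V)\mapsto(\rho Z\to\mu\nu Z\xrightarrow{\mu\varphi}\mu V).\]
As a function, $e(\varphi)$ is the restriction of $\varphi$ to $(\mu V)_0$.

Compare the products \eqref{eq:tuple} on both sides. A variable $v$ of $V$ with $|v|\geq0\cdot\mu$ has degree $\max\{k\mid k\cdot\mu\leq|v|\}$ in $\mu V$, so it contributes the same factor $I_{|v|\cdot\nu}$ to both. Any other variable is absent from $\mu V$ and has $|v|\cdot\nu=0$. Hence $e$ is a projection $Y\times I^t\to Y$. Substitution along it is bijective because $A$ is discrete.
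\end{proof}

The contexts of both type theories are built from $1$ by extensions $\Gamma.\md\rho A$ with $A$ discrete. The context $\mu\ld\Gamma$ arises by replacing each $\rho$ with $\mu\ld\rho$. By induction on the length, $\mu\ld\Gamma\cong L_\mu\Gamma$. By Lemma~\ref{lem:coh}, these isomorphisms respect composition of modalities and casts. From now on, we read a judgement in $\mu\ld\Gamma$ as a judgement over $L_\mu\Gamma$.

\section{The discrete replacement}\label{sec:shape}
\begin{definition}
For $\gamma\in\Gamma(W)$, let $(\sh A)(\gamma)$ be the quotient of $A(\gamma)$ by the equivalence relation generated by $p(u)\sim p(0)$, for paths $p$ over $\gamma$ and $u\in W_0$. Write $q$ for the quotient map.
\end{definition}

Restriction along $\varphi:V\to W$ sends the generator given by $(p,u)$ to the one given by $(p[\varphi\times I],u\varphi)$. So $\sh A$ is a type. The relation at $\gamma$ depends only on $A[\gamma]$, so $\sh$ commutes strictly with substitution. By Lemma~\ref{lem:test}, $\sh A$ is discrete: its paths over cubes have the form $qp$, and $qp(u)=qp(0)$. If $A$ is discrete, then $q$ is invertible.

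\begin{proposition}[Modal elimination]\label{prop:elim}
Let $A$ be a type over $L_\nu\Gamma$, and let $q_\nu:\Gamma.\md\nu A\to\Gamma.\md\nu{\sh A}$ be induced by $q$. Let $C$ be a discrete type over the codomain. Then every section $c$ of $C[q_\nu]$ equals $c'[q_\nu]$ for a unique section $c'$ of $C$.
\end{proposition}
\begin{proof}
Fix $\gamma\in\Gamma(W)$. By \eqref{eq:tuple}, $L_\nu\gamma$ is a finite family of cubes $\gamma_s:\y V\to L_\nu\Gamma$. So $\md\nu A(\gamma)\cong\prod_sA(\gamma_s)$, and $q_\nu$ applies $q$ to each entry. Thus $q_\nu$ is surjective. It follows that $c'$ is unique, and that it is a section as soon as it is well defined.

It remains to show $c(\gamma,a)=c(\gamma,b)$ when $qa_s=qb_s$ for all $s$. As the tuples are finite, we may assume that they differ in a single entry $s$, and by a single generator: $a_s=p(u)$ and $b_s=p(0)$, where $u\in V_0\subseteq W_0$.

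Take $p$ on the summand $s$, and the constant path at $a_t$ on every other summand $t$. This is a section of $A$ over $L_\nu\y W\times I$. Restrict it to
\[L_\nu(\y W\times I)\cong L_\nu\y W\times I_{0\cdot\nu}\subseteq L_\nu\y W\times I.\]
By \eqref{eq:dra} we obtain a path $h$ in $\md\nu A$ over $\gamma$. The map $u:\y W\to I$ is a constant or a projection, so $L_\nu u$ restricts to $u$ on each summand $\y V$. Hence $h(u)=a$ and $h(0)=b$.

The path $q_\nu h$ is constant because $qp$ is. Therefore $c$ applied to $h$ is a path in $C$ over the cube $q_\nu(\gamma,b)$. As $C$ is discrete, its values at $u$ and $0$ agree.
\end{proof}

By uniqueness, $c\mapsto c'$ commutes with substitution in $\Gamma$.

\section{Universes of discrete types}\label{sec:universes}
For $X\in\E_n$ with $n\geq0$, let $\flat X$ be the union of all discrete subpresheaves of $X$. A path over a cube is a single element, so it lies in one of these subpresheaves. Hence $\flat X$ is discrete. By Theorem~\ref{thm:cwf}(3), every map from a discrete context to $X$ lands in $\flat X$.

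Let $\V^n(W)$ be the set of small discrete types over $\y W$. Discreteness is tested on cubes, so $\V^n\in\E_n$ classifies small discrete types.

\begin{definition}
Fix $\delta:n\to n'$ with $n'\geq0$. By \eqref{eq:dra}, maps $\Gamma\to\md\delta{\V^n}$ are small discrete types over $L_\delta\Gamma$. Such a type is a \textbf{code} over $\Gamma$ if its map lands in the discrete presheaf
\[\U^\delta=\flat\md\delta{\V^n}.\]
Codes for propositions are defined likewise, using $\FF^\delta=\flat\md\delta\Omega$.
\end{definition}

Being a code is thus a \emph{property} of a type. In particular, equations between types are also equations between codes.

\begin{proposition}\label{prop:code}
Let $G$ be a discrete context, $T$ a discrete type over $L_\delta G$, and $\sigma:\Gamma\to G$. If $T[L_\delta\sigma]$ is small, it is a code. The same holds for propositions.
\end{proposition}
\begin{proof}
Replace $G$ by the image of $\sigma$, which is discrete. Then $L_\delta\sigma$ is surjective, so $T$ is small. Its classifying map has a discrete domain and so lands in $\U^\delta$.
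\end{proof}

\begin{definition}
A \textbf{level} on $\Gamma$ is any function $\ell:\Gamma()\to\N$, that is, an irrelevant natural number. It is also a level on every $L_\mu\Gamma$. For a cube $\gamma$, let $\ell(\gamma)$ be the maximum over its vertices. A type \textbf{has level} $\ell$ if $A(\gamma)\in\Set_{\ell(\gamma)}$ for all $\gamma$. Define a type over $\Gamma$ by
\[\U^\delta_\ell(\gamma)=\{T\in\U^\delta(W)\mid T\text{ has level }\ell\circ\gamma\}.\]
\end{definition}

\begin{lemma}\label{lem:level}
The type $\U^\delta_\ell$ is discrete, has level $\ell+1$, and is contained in $\U^\delta_{\ell+1}$. Its terms are the codes of level $\ell$. Propositions have every level, and $\Pi$, $\Sigma$, $\md\mu-$, $\sh$, $\nm{Glue}$ and $\nm{Weld}$ preserve having level $\ell$.
\end{lemma}
\begin{proof}
It is a subtype of $\U^\delta$ that grows with $\ell$. Every element of its fibre at $\gamma$ lies in $\Set_{\ell(\gamma)}$. The maps $L_\delta\gamma$ are jointly surjective, so the level of a code can be tested on them. Finally, each listed operation builds its fibre at $\gamma$ by products, sums, subsets and quotients. It uses only countable index sets and fibres of its arguments at cubes whose vertices lie over vertices of $\gamma$. All of these belong to $\Set_{\ell(\gamma)}$.
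\end{proof}

\begin{remark}\label{rem:max}
If $W$ has no variables of degree $0$, then $\y W$ is discrete. So $\flat X$ consists of the cubes that are degenerate in all variables of degree $0$, and for constant $\ell$ the universes used below are those of \cite{N}.

For varying $\ell$, \cite[\S8.4.1]{N} bounds all fibres of a code by the \emph{least} vertex level. That does not give $\U_\ell:\U_{\ell+1}$. Over a bridge from level $0$ to level $1$, the code of $\U_\ell$ would need all its fibres in $\Set_1$, whereas one of them is $\U_1()$. This is why we use the maximum.
\end{remark}

\part{Interpretation of the Typing Rules}
\chapter{Semantics of RelDTT}\label{ch:rel}
In this chapter, we validate the rules of \cite[Ch.~8]{N}. All constructions used commute with substitution.

\section{Modalities, judgements and variables}
The rules mention the modalities
\begin{gather*}
\parm=[1,\dots,n+1]:n+1\to n,\qquad \str=[0,0,1,\dots,n]:n\to n+1,\\
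\shi=[0,\top,\dots,\top],\qquad \hoc=[0,\dots,0],
\end{gather*}
and, for $\mu:m\to n$,
\[
\mu'=\parm\ld\mu=[0,\,0\cdot\mu,\dots,n\cdot\mu],\qquad
\bar\mu=[0,\,0\cdot\mu+1,\dots,n\cdot\mu+1]:m+1\to n+1.
\]
Evaluating these lists gives
\begin{equation}\label{eq:mods}
\parm\circ\str=\id,\quad \bar\mu\circ\str=\mu',\quad \parm\circ\bar\mu=\mu\circ\parm,\quad \str\ld\mu'=\parm\circ\mu'=\mu,\quad \id'=\str.
\end{equation}

A context of depth $n$ is an object of $\E_n$, a type is a discrete type, and a term is a section. The extension $\Gamma,\mu\mid x:A$ is $\Gamma.\md\mu A$. This includes extension by a face proposition, by the interval $\II=I_1\in\E_1$ with its points $0,1$, and by the proof synthesis type $\mathbb J=2\in\E_0$. If $\mu\leq\id$, the variable rule casts the variable along $L_\id\to L_\mu$. By \eqref{eq:dra}, a term of $A$ in $\mu\ld\Gamma$ gives a substitution $\Gamma\to\Gamma.\md\mu A$. Conversion is trivial.

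Put $\U^n=\U^\str$ and $\FF^n=\FF^\str$, both in $\E_{n+1}$. A code in $\parm\ld\Gamma$ is a type or proposition over $L_\str L_\parm\Gamma=\Gamma$. This interprets the decoding rules $\nm{El}$. Cumulativity is in Lemma~\ref{lem:level}.

\section{The interval}
\begin{lemma}\label{lem:interval}
For $\mu:1\to n$, the set $\md\mu\II(W)$ consists of those Boolean functions on the vertices of $W$ that
\begin{enumerate}
\item do not depend on the variables with $|w|\cdot\mu=0$, and
\item become a constant or a projection whenever the variables with $|w|\cdot\mu=\top$ are fixed.
\end{enumerate}
Hence $\md{[1,\dots,1]}\II\cong I$ and $\md\mu\II\cap\md\nu\II=\md{\inf(\mu,\nu)}\II$.
\end{lemma}
\begin{proof}
A map $\y V\to I_1$ is a constant or a variable of degree $1$, and is determined by its values on vertices. Now \eqref{eq:tuple} gives the description and the first formula.

Since modalities are monotone, the sets of variables in (1) for $\mu$ and $\nu$ are nested, and so are those in (2). The infimum has the larger set in (1) and the smaller set in (2). In each case this is the stronger of the two conditions.
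\end{proof}

\section{Type formation}\label{sec:formation}
Disregard the levels of the type premises for a moment. By \eqref{eq:dra} and currying, the premises of a formation rule in a context $\Gamma\in\E_{n+1}$ then amount to a map $\sigma:\Gamma\to G$, with $G$ as in the table. We interpret the conclusion as the last column, substituted along $L_\str\sigma$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{code}&\text{generic context }G&\text{over }L_\str G\\\hline
\U^{n-1}_\ell&\ell:\md\shi\N&\U^{n-1}_\ell\\
(\mu\mid x:A)\to B&A:\md{\bar\mu}{\U^m},\ B:\md{\mu'}A\to\U^n&\Pi_{\md\mu A}B\\
(\mu\mid x:A)\times B&\text{the same}&\sh\Sigma_{\md\mu A}B\\
a=_{\mu\mid A}b&A:\md{\bar\mu}{\U^m},\ a,b:\md{\mu'}A&a=_{\md\mu A}b\\
\nm{Weld}&P:\FF^n,\ A:\U^n,\ T:\md\str P\to\U^n,&\nm{Weld}\\
&\qquad f:\md\str{\Pi_P(A\to T)}&\\
\nm{Glue}&\text{the same, with }T\to A&\nm{Glue}\\
\nm{Empty},\nm{Unit},\bot,\top&1&\emptyset,\ 1\\
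\nm{Bool},\N\quad(n=0)&1&2,\ \N\\
P\wedge Q,\ P\vee Q&P,Q:\FF^n&P\cap Q,\ P\cup Q\\
\nm{Box}^\mu P&P:\md{\bar\mu}{\FF^m}&\md\mu P\\
s\doteq t\quad(n=1)&s,t:\md\str\II&s=_\II t\\
t\in\II\quad(n=1)&t:\md{[0,1,1]}\II&t\in I_1\subseteq I
\end{array}
\]
For quantifiers over the interval, put $A=\II$ and drop it from $G$.

\begin{description}
\item[The last column is well formed] By \eqref{eq:mods}, a code $A:\md{\bar\mu}{\U^m}$ is a type over $L_{\mu'}G$. Since $\mu'\leq\str\circ\mu$, it can be cast to $L_\mu L_\str G$, together with its terms $a,b$. The same goes for $P$ in $\nm{Box}^\mu P$. By Proposition~\ref{prop:div}, the code $B$ is a type over
\[L_\str(G.\md{\mu'}A)\cong(L_\str G).\md\mu A.\]
Likewise $T$ is a type over $(L_\str G).P$. In the last row, $t$ casts to a term of $\md{[1,1]}\II\cong I$.

\item[The conclusion is a code] The last column is discrete by Theorem~\ref{thm:cwf} and Section~\ref{sec:shape}. After substitution it has the required level, by Lemma~\ref{lem:level}. Every modality in the middle column sends $0$ to $0$, so every $G$ is discrete by Theorem~\ref{thm:cwf}. Now apply Proposition~\ref{prop:code}.

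\item[Decoding] Let $\Gamma=L_\parm\Theta$, so that $L_\str\Gamma=\Theta$. By \eqref{eq:mods} the casts above become identities, and $d_\str\circ L_\str d_\parm=\id$ by Lemma~\ref{lem:coh}. So each code decodes to the last column, formed over $\Theta$ from the decoded premises.
\end{description}

\section{Functions, pairs and identity types}\label{sec:terms}
\subsection*{Functions} Abstraction, application, $\beta$ and $\eta$ are those of $\Pi_{\md\mu A}B$. Arguments are transposed by \eqref{eq:dra}.

\subsection*{Pairs} A pair is interpreted as $q(a,b)$. The eliminator under $\nu$ is given a discrete motive $C$ over $\Gamma.\md\nu{\sh\Sigma_{\md\mu A}B}$, and a section of it over
\[\Gamma.\md{\nu\circ\mu}A.\md\nu B\cong\Gamma.\md\nu{\Sigma_{\md\mu A}B},\]
where we use \eqref{eq:sigma}. Proposition~\ref{prop:elim} gives the eliminator and its $\beta$-rule.

\subsection*{Identity types} By \eqref{eq:dra}, the proposition $a=_{\md\mu A}b$ has a section exactly when $a=b$ over $L_\mu\Gamma$. That section is unique. This gives reflexivity, reflection into $\mu\ld\Gamma$, and uniqueness of identity proofs.

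In the $\nm J$-rule under $\nu$, the proof $e$ over $L_\nu\Gamma$ forces $a=b$ over $L_{\nu\circ\mu}\Gamma$ and $e=\nm{refl}$. So $\nm J$ returns its reflexivity clause.

The premise of function extensionality says that $f\,x=g\,x$ over $L_\mu(\Gamma.\md\nu A)\cong(L_\mu\Gamma).\md{\mu\ld\nu}A$. Hence $f=g$ over $L_\mu\Gamma$.

\subsection*{Path degeneracy} By Lemma~\ref{lem:interval}, a term of $([1,\dots,1]\mid i:\II)\to A$, with $A$ independent of $i$, is a path in $A$. It is therefore constant.

\section{Inductive types and excluded middle}
By \eqref{eq:tuple}, $\md\nu\emptyset\cong\emptyset$ and $\md\nu1\cong1$, which gives their eliminators. The Boolean eliminator only renames $\nu\mid j:\mathbb J$ to $\nu\mid x:\nm{Bool}$, and both types are $2$.

For $\N$, let $C$ be a motive over $\Gamma.\md\nu\N$ with clauses $c_0$ and $c_{\nm s}$. As for the Booleans, we take proof synthesis to supply a term joining the clauses:
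\[
\Gamma,\ \nu\mid x:\N,\ c:C(x),\ \nu\mid j:\mathbb J\ \vdash\ h(x,c,j):C(\text{if }j\text{ then }x+1\text{ else }0),
\]
with $h(x,c,0)=c_0$ and $h(x,c,1)=c_{\nm s}(x,c)$. If the list $\nu$ contains no $\top$, then $\md\nu2\cong2$, so $h$ exists automatically. Define sections $g_k$ over $\Gamma\times\md\nu{\{0,\dots,k\}}$ by
\[g_0=c_0,\qquad g_{k+1}(x)=h(\nm{pred}\,x,\ g_k(\nm{pred}\,x),\ x>0).\]
Then $g_1$ extends $g_0$, and by induction $g_{k+1}$ extends $g_k$. Cubes of $\md\nu\N$ are finite tuples of numbers, so $\bigcup_kg_k$ is defined everywhere. It satisfies both computation rules.

Excluded middle asks for a section of $T+(T\to\emptyset)$, given a code $T$ in $\hoc\ld\Gamma$. It suffices to give one over the generic context $\md\hoc{\U^n}$. Since $L_\hoc\y W$ is a power of $I$ and $\U^n$ is discrete, this context is the constant presheaf on $\U^n()$. So $T$ is just a family of closed types. Each of them is empty or has a point, and a point is a global section. We choose one wherever there is one.

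\section{Face predicates, glueing and welding}\label{sec:faces}
\subsection*{Unification} In terms of Lemma~\ref{lem:interval}, a hypothesis $\rho\mid i\doteq j$ says that $i$ and $j$ are the same Boolean function. A hypothesis $\nu\mid i\in\II$ says that $i$ lies in $\md\nu\II$. Hence
\[
(\Gamma,\ \mu\mid i:\II,\ \nu\mid j:\II,\ \rho\mid i\doteq j)\ \cong\ (\Gamma,\ \inf(\mu,\nu)\mid i:\II)\ \cong\ (\Gamma,\ \mu\mid i:\II,\ \nu\mid i\in\II),
\]
and a hypothesis $i\doteq0$ or $i\doteq1$ removes the variable $i$. The rule for $\nm{Box}$ is \eqref{eq:sigma}. The connectives are the lattice operations on subpresheaves, which are stable under substitution. A union is the pushout over the intersection, and this also interprets systems.

\subsection*{Glueing and welding} Section~\ref{sec:glue} provides everything except the $\nm{Weld}$ eliminator under $\nu$. That rule requires that the list $\nu$ contain no $\top$. Then $r=0$ in \eqref{eq:tuple}, so $\md\nu-(\gamma)$ is evaluation at a single cube and preserves pushouts. By \eqref{eq:sigma}, $\Gamma.\md\nu{\nm{Weld}}$ is therefore the pushout of
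\[\Gamma.\md\nu A\leftarrow\Gamma.\md\nu P.\md\nu A\to\Gamma.\md\nu P.\md\nu T.\]
The premises of the rule are a compatible pair of sections on this diagram. The induced section is the eliminator, and its restrictions give the computation rules.

This proves the main theorem for RelDTT.

\chapter{Semantics of ParamDTT}\label{ch:param}
In this chapter, we reduce the rules of \cite[Ch.~5]{N} to those above, and then treat sizes.

\section{Judgements}
We work in $\E_1$ with the modalities $\ptw=[0,0]\leq\id\leq\sharp=[1,1]$. For each of these three, $\mu\circ\ptw=\ptw$ and $\mu\circ\sharp=\sharp$, so
\[L_\ptw L_\mu=L_\ptw,\qquad L_\sharp L_\mu=L_\sharp.\]
A type in context $\Gamma$ is a discrete type over $L_\ptw\Gamma$ (written $\sharp\Gamma$ in \cite{N}). It can be cast to every $L_\mu\Gamma$. Its terms are the sections of its cast to $\Gamma$. Context extension, variables and substitution are as before.

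The universes are $\U_\ell=\U^\ptw_\ell$ with constant $\ell$. A code in $\sharp\ld\Gamma$ is a type over $L_\ptw L_\sharp\Gamma=L_\ptw\Gamma$, which interprets decoding.

\section{Face predicates}
The type of face predicates is $\FF=\flat\Omega$. A term of it is a subpresheaf $P$ of the context, and implication is inclusion. The formers $\top,\bot,\wedge,\vee,\doteq$ yield terms of $\FF$ by Proposition~\ref{prop:code}, because $1$, $\FF\times\FF$ and $\II\times\II$ are discrete. Equivalent predicates are equal, and $i=j$ whenever $i\doteq j$ is true.

A predicate $P$ in $\Gamma$ or in $\sharp\ld\Gamma$ decodes to $Q=L_\ptw P\subseteq L_\ptw\Gamma$. The context $(\Gamma,P)$ is $\Gamma.\md\id Q$.

\begin{lemma}\label{lem:face}
The propositions $\md\ptw Q$, $\md\id Q$ and $\md\sharp Q$ over $\Gamma$ coincide.
\end{lemma}
\begin{proof}
Casting gives implications from left to right. Suppose that $\md\sharp Q$ holds at $\gamma$, so that $L_\sharp\y W\to L_\ptw\Gamma$ lands in $Q$. Applying $L_\ptw$ shows that $L_\ptw\gamma$ lands in $L_\ptw Q=Q$.
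\end{proof}

So face hypotheses need no modality, and $L_\mu(\Gamma,P)\cong(L_\mu\Gamma,P)$ by Proposition~\ref{prop:div}. A hypothesis $i\doteq j$ again says that $i$ and $j$ agree on vertices, and disjunctions are unions. Hence the isomorphisms and systems of Section~\ref{sec:faces} apply. In particular, the contexts obtained by solving face hypotheses cover the original one, as is required of face unifiers.

\section{Type formers}
Formation follows from Proposition~\ref{prop:code} and Lemma~\ref{lem:level} as in Section~\ref{sec:formation}. The generic contexts below are discrete because $\sharp\ld\mu\in\{\ptw,\id\}$ sends $0$ to $0$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{code}&\text{generic context }G&\text{over }L_\ptw G\\\hline
\U_\ell,\II,\N,\nm{Size}&1&\U_\ell,\ I_1,\ \N,\ \md\shi\N\\
\Pi^\mu,\ \Sigma^\mu&A:\U^\ptw,\ B:\md{\sharp\ld\mu}A\to\U^\ptw&\Pi_{\md\mu A}B,\ \sh\Sigma_{\md\mu A}B\\
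a=_Ab&A:\U^\ptw,\ a,b:A&a=_{\md\sharp A}b\\
\nm{Weld}&P:\FF,\ A:\U^\ptw,\ T:\md\id Q\to\U^\ptw,&\nm{Weld}\\
&\qquad f:\md\ptw{\Pi_Q(A\to T)}&\\
\nm{Glue}&\text{the same, with }T\to A&\nm{Glue}\\
m\leq n&m,n:\nm{Size}&m\leq n\text{ at all vertices}
\end{array}
\]
Here $B$ is a type over $L_\ptw(G.\md{\sharp\ld\mu}A)\cong(L_\ptw G).\md{\ptw\ld\mu}A$, which we cast using $\mu\leq\ptw\ld\mu$. The terms $a,b$ are cast along $L_\sharp L_\ptw G=L_\sharp G\to G$. The type $T$ lives over $L_\ptw(G,P)\cong(L_\ptw G).Q$.

By Lemma~\ref{lem:coh}, casting the last column from $L_\ptw\Gamma$ to $L_\nu\Gamma$ gives the same construction applied to the cast arguments. So the term rules are instances of those in Chapter~\ref{ch:rel}:
\begin{itemize}
\item Functions, pairs and their modal eliminators, $\N$, $\nm{Glue}$ and path degeneracy carry over directly. For $\nm{Weld}$ we also use Lemma~\ref{lem:face}. None of the three modalities contains $\top$.
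\item For $\mu\in\{\ptw,\id\}$, the type $\Sigma_{\md\mu A}B$ is already discrete. So $q$ is invertible and we get projections satisfying $\beta$ and $\eta$. The first component of a $\ptw$-pair in $\sharp\ld\Gamma$ is a section over $L_\ptw L_\sharp\Gamma=L_\ptw\Gamma$, which we cast to $\Gamma$.
\item Identity types are the case $\mu=\sharp$ of Section~\ref{sec:terms}. We get reflexivity, $\nm J$ (as $\nu\circ\sharp=\sharp$), uniqueness of identity proofs, reflection into $\sharp\ld\Gamma$, and extensionality for pointwise and continuous functions.
\end{itemize}

\section{Sizes}
By \eqref{eq:dra}, a term of $\nm{Size}=\md\shi\N$ is a function $\Gamma()\to\N$ that takes equal values at the two ends of every path. Zero, successor and maximum are defined pointwise.

The operation $\nm{fill}$ extends a size from $(\Gamma,P)$ by $0$. The result is a size because $P$ is classified by a map into the discrete presheaf $\FF$, so that a path has both ends or neither in $P$. Sizes that agree on $(i\doteq0)\vee(i\doteq1)$ are equal, since that predicate contains all points. All axioms for $\leq$, including the one for $\nm{fill}$, hold at each point and hence hold.

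For the fixpoint rule, let $S=\md\nu{\nm{Size}}$ and suppose given
\[f:\Pi_{n:S}\bigl(\Pi_{m:S}\,(m+1\leq n)\to A(m)\bigr)\to A(n).\]
Let $S_k\subseteq S$ consist of the cubes whose vertices are all less than $k$. Then $S_0=\emptyset$ and $\bigcup_kS_k=S$. If $n\in S_{k+1}$ and $m+1\leq n$, then $m\in S_k$. So we can define sections $g_k$ of $A$ over $\Gamma\times S_k$ by
\[g_{k+1}(n)=f\,n\,(\lambda m.\lambda e.\,g_k(m)).\]
By induction, each extends the previous one. Their union is $\nm{fix}^\nu f$, and it satisfies the unfolding equation. This completes the proof of the main theorem. \qed

\end{document}
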